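\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Fully Dynamic $(1+\epsilon)$-Approximate Matchings from Edge Ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gupta and Peng [FOCS 2013] that a
$(1+\epsilon)$-approximate maximum matching in a general graph can be
maintained deterministically, under edge insertions and deletions, in worst
case $O(\sqrt m\,\epsilon^{-2})$ time per update. Call the larger of an edge's
two positions in the adjacency lists its \emph{rank}. Edges can be kept grouped
by rank in constant time per update. If the maximum matching has size $\mu$,
there are only $O(\mu^2)$ edges of rank at most $2\mu$, and they contain a
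maximum matching. Our algorithm periodically runs a static algorithm on the
edges of low rank. It maintains no vertex cover, and has no degree threshold
that must be adjusted as the graph grows or shrinks.
\end{abstract}

\section{Introduction}

A matching within a factor $1+\epsilon$ of maximum can be computed in
$O(m\epsilon^{-1})$ time in a graph with $m$ edges \cite{HK73,MV80}. The
dynamic matching problem asks how much of this cost must be paid again when
one edge is inserted or deleted. Randomized algorithms with polylogarithmic
update time were given by Onak and Rubinfeld \cite{OR10} for a large constant
ratio, and by Baswana, Gupta and Sen \cite{BGS11} for ratio $2$. Neiman and
Solomon \cite{NS13} reached ratio $3/2$ deterministically in $O(\sqrt m)$ time.
Gupta and Peng \cite{GP13} then reached every ratio above $1$. The purpose of
this paper is to give a simpler proof of their main result.

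\begin{theorem}[Gupta and Peng]\label{thm:main}
For every $0<\epsilon\le 1$ there is a deterministic algorithm that maintains a
$(1+\epsilon)$-approximate maximum cardinality matching in a general graph,
under edge insertions and deletions, in worst case $O(\sqrt m\,\epsilon^{-2})$
time per update. Here $m$ is the current number of edges.
\end{theorem}

Let $\mu$ be the size of a maximum matching. Gupta and Peng observed that a good
matching stays good for about $\epsilon\mu$ updates, so that there is this much
time to prepare the next one. The difficulty is to find a small subgraph on
which to prepare it, without reading the whole graph. They build a
\emph{core subgraph} with $O(\mu^2)$ edges around a small vertex cover. This
creates a second dynamic problem, that of maintaining the cover. They solve it
either with the data structure of \cite{NS13}, or by proving that covers also
degrade slowly and can be recomputed from the core subgraph.

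Peleg and Solomon \cite{PS16} generalized the theorem to update time
$O(\alpha\epsilon^{-2})$ in graphs of arboricity $\alpha$. Solomon \cite{Sol18}
later proposed a simpler route: each vertex marks $d$ of its edges, and the
edges marked at both ends are kept. He showed, using Hall's theorem, that
$d=\Theta(\alpha/\epsilon)$ preserves $\mu$ up to a factor $1+\epsilon$. In
general graphs one takes $d=\Theta(\sqrt m/\epsilon)$ \cite{BK22,GSSU22}.
Running the $O(d\epsilon^{-2})$ bounded-degree version of the Gupta--Peng
algorithm on this subgraph gives update time $O(\sqrt m\,\epsilon^{-3})$. A
further argument is needed to let $d$ follow the changing value of $m$
\cite{GSSU22}.

We use the same marking rule, but maintain its result \emph{for all $d$ at
once}. This takes only adjacency lists and an array of buckets. The algorithm
is then free to choose a new $d$ whenever it rebuilds, and it takes $d$
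proportional to the size of the matching it already has. With this choice the
subgraph preserves $\mu$ exactly, by a single exchange of edges. The second
dynamic problem of \cite{GP13} disappears. So do the approximation analysis of
the sparsifier, the extra factor $\epsilon^{-1}$, and the need to move a
threshold gradually.

Most of the ingredients are known. Periodic rebuilding, with the work spread
over many updates, is taken from \cite{GP13}, and the marking rule is from
\cite{Sol18}. Chen, Guo and Huang \cite[Lemma~4.2]{CGH20} showed in a static,
weighted setting that trimming to $O(k)$ edges at both endpoints preserves an
optimal matching of $k$ edges (see also \cite{CHKX21}). Our
Lemma~\ref{lem:kernel} is an unweighted form of this fact, which we prove
directly. Alman, Mnich and Vassilevska Williams \cite{AMV17} maintain a related
kernel for vertex cover, for a given value of the parameter. What we add is the
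grouping of edges by rank (Lemma~\ref{lem:buckets}) and the proof of
Theorem~\ref{thm:main} that it makes possible. The weighted extensions in
\cite{GP13} are not considered here.

\section{Preliminaries}

Graphs are simple and undirected, on a fixed set of $n$ vertices, and we work in
the word RAM model. In the time bound of Theorem~\ref{thm:main}, $m$ is read as
$1$ when the graph has no edges. We write $\mu(G)$ for the size of a maximum
cardinality matching (MCM) of $G$. A matching $M$ of $G$ is a
\emph{$\gamma$-MCM} if $\mu(G)\le\gamma|M|$. Inserting or deleting an edge
changes $\mu(G)$ by at most $1$.

Every insertion creates a new edge record. If a deletion names its edge by the
endpoints, we find the record in a balanced search tree, whose logarithmic cost
is within our time bound. A matching is stored as a doubly linked list of edges,
with an array pointing from each matched vertex to its edge. Thus adding an
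edge, removing an edge and finding a vertex's mate take constant time. As in
\cite{GP13}, a matching prepared in advance may replace the current one in a
single step, which we do by exchanging two pointers.

The only result on matchings that we import is the classical static algorithm.

\begin{lemma}[\cite{MV80}; see also \cite{GT91,Gab17}]\label{lem:static}
There is a deterministic algorithm $\textsc{ApproxMCM}(H,q)$ that, given the
edge list of a graph $H$ and an integer $q\ge1$, finds a matching of size at
least $(1-1/q)\mu(H)$ in $O(q(|E(H)|+1))$ time.
\end{lemma}

This is the shortest augmenting path algorithm, stopped after $q$ of its linear
time phases. At that point every augmenting path contains at least $q$ matched
edges \cite{HK73}, which gives the stated size. Isolated vertices cost nothing,
since the endpoints in the edge list can be renamed using a reusable array.

\section{$(1+\epsilon)$-MCMs Using Edge Ranks}

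\subsection{Overview}

Suppose that we hold a good matching with about $k$ edges. We will list, in time
$O(k+\min\{m,k^2\})$, a subgraph that contains a maximum matching. Since
$\min\{m,k^2\}\le k\sqrt m$, running \textsc{ApproxMCM} on it with
$q=\Theta(\epsilon^{-1})$ costs $O(k\sqrt m\,\epsilon^{-1})$. Dividing this
work among the next $\Theta(\epsilon k)$ updates gives
$O(\sqrt m\,\epsilon^{-2})$ for each. Section~\ref{sec:algorithm} defines the
subgraph and the algorithm, and Section~\ref{sec:worst} checks the schedule.

\subsection{Algorithm}\label{sec:algorithm}

\begin{definition}
Let each vertex $v$ of $G$ number its edges $1,\dots,\deg(v)$ in any order. The
\emph{rank} of an edge is the larger of the two numbers it receives. The
subgraph formed by the edges of rank at most $d$ is denoted by $H_d$.
\end{definition}

\begin{lemma}\label{lem:kernel}
If $d\ge2\mu(G)$ is an integer, then $|E(H_d)|\le d^2$ and $\mu(H_d)=\mu(G)$.
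\end{lemma}

\begin{proof}
Choose a maximum matching $M^*$ of $G$ with as many edges in $H_d$ as possible.
It has at most $d$ matched vertices, and every edge touches one of them. Degrees
in $H_d$ are at most $d$, so $|E(H_d)|\le d^2$.

Suppose that some $uv\in M^*$ has number greater than $d$ at $u$. The edges
numbered $1,\dots,d$ at $u$ lead to $d$ distinct vertices. As $u$ itself is
matched, one of them, say $x$, is unmatched. All neighbors of $x$ are matched,
so $\deg(x)\le d$. Hence $ux$ has number at most $d$ at both ends, and replacing
$uv$ by $ux$ contradicts the choice of $M^*$. So $M^*\subseteq E(H_d)$.
\end{proof}

The lemma holds for every numbering, so we may use the one that is easiest to
maintain.

\begin{lemma}\label{lem:buckets}
A numbering can be maintained in worst case $O(1)$ time per update so that, for
any $d\ge1$ given at query time, the edges of $H_d$ can be listed in
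$O(d+|E(H_d)|)$ time.
\end{lemma}

\begin{proof}
Each vertex keeps its edges in a doubly linked list, in order of their numbers.
For $r=1,\dots,n$, bucket $r$ is a doubly linked list of the edges of rank $r$.
Each edge stores its two numbers and its places in these lists.

A new edge goes to the end of the lists of both endpoints, and into its bucket.
A deleted edge $e$ leaves its bucket and both lists. At each endpoint where $e$
was not last, the last edge takes over the place and number of $e$. Thus at most
two other edges change rank, and we move them to their new buckets. To list
$H_d$, read buckets $1,\dots,\min\{d,n\}$.
\end{proof}

Fix $q=\lceil 8/\epsilon\rceil$ and a sufficiently large absolute constant $c$.
The algorithm divides the updates into consecutive \emph{rounds}, and carries
out one call to \textsc{Rebuild} in the course of each round. It keeps:
\begin{itemize}
\item the output matching $M$, and a spare matching $M'$ in which the next
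output is assembled;
\item a copy $D$ of the graph, stored as in Lemma~\ref{lem:buckets};
\item a queue $Q$ of updates waiting to be applied to $D$;
\item the number $t$ of updates left in the current round.
\end{itemize}
The copy $D$ is brought up to date only once per round, so \textsc{Rebuild}
reads a graph that does not change under it. Initially $D$ holds the starting
graph $G$, $M=\textsc{ApproxMCM}(G,q)$, $M'$ and $Q$ are empty, and $t=0$. For
an empty starting graph this takes $O(n)$ time. The two procedures are shown in
Figure~\ref{fig:alg}.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.93\textwidth}
\textsc{Update}$(e)$
\begin{enumerate}\itemsep0pt
\item Append the update to $Q$. If it is a deletion, mark the record of $e$ as
dead, and remove $e$ from $M$ and $M'$ where present.
\item If $t=0$, begin a round: set $k\leftarrow|M|+1$ and
$t\leftarrow\lceil k/q\rceil$, set up a call to \textsc{Rebuild}$(Q,k)$, and let
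$Q$ be a new empty queue.
\item Run the current call for $c\,q^2\lceil\sqrt{m+1}\,\rceil$ steps, or until
it ends.
\item Set $t\leftarrow t-1$. If $t=0$, exchange $M$ and $M'$.
\end{enumerate}
\textsc{Rebuild}$(P,k)$
\begin{enumerate}\itemsep0pt
\item[(a)] Apply the updates in $P$ to $D$, in order.
\item[(b)] List $H_{4k}$ from $D$, and compute
$R\leftarrow\textsc{ApproxMCM}(H_{4k},q)$.
\item[(c)] Empty $M'$, one edge at a time. Then add to $M'$ each edge of $R$
that is not dead.
\end{enumerate}
\end{minipage}}
\caption{The complete algorithm. In (c), removing one edge, or testing and
adding one edge, is a single step that is never interrupted.}
\label{fig:alg}
\end{figure}

Both $M$ and $M'$ are always matchings of the current graph, because a deleted
edge is removed from them at once and a dead record is never added.

\subsection{Worst-Case Bound}\label{sec:worst}

By construction each update takes $O(q^2\sqrt{m+1})$ time. It remains to show
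that every call finishes within its round and that $M$ stays large.

Let $G(j)$ be the graph after update $j$, let $m(j)$ be its number of edges, and
let $\mu(j)=\mu(G(j))$. Consider a round that begins at update $s$ with
parameter $k$. It consists of $\ell=\lceil k/q\rceil$ updates. Since $k-1$ is the
size of a matching of $G(s)$,
\begin{equation}\label{eq:length}
\ell-1\;\le\;\frac{k-1}{q}\;\le\;\frac{\mu(s)}{q}.
\end{equation}
Call the round \emph{successful} if its call to \textsc{Rebuild} ends within the
round and $R$ is a matching of $G(s)$ with $|R|\ge(1-1/q)\mu(s)$. We count the
initialization as a successful round with $s=0$, $k=\ell=1$ and $R=M$.

\begin{lemma}\label{lem:finish}
Suppose that a round begins at update $s\ge1$, that all earlier rounds were
successful, and that $M$ was a $2$-MCM after update $s-1$. Then this round is
successful.
\end{lemma}

\begin{proof}
First, $\mu(s)\le2k$. Indeed, if update $s$ is an insertion, then $M$ had $k-1$
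edges before it and $\mu(s)\le2(k-1)+1$. If it is a deletion, then $M$ had at
most $k$ edges before it and $\mu(s)\le\mu(s-1)\le2k$. After (a), $D$ holds
$G(s)$. So Lemma~\ref{lem:kernel} applies with $d=4k$, and $R$ has the required
size by Lemma~\ref{lem:static}.

Next we count steps. The number of updates applied in (a) is the length $\ell_0$
of the previous round. By \eqref{eq:length} for that round,
\[
2k\;\ge\;\mu(s)\;\ge\;\mu(s-\ell_0)-\ell_0\;\ge\;q(\ell_0-1)-\ell_0
\;\ge\;\ell_0-2,
\]
so (a) takes $O(k)$ steps. So does (c), which handles two matchings of $G(s)$.
In (b) we have
\[
|E(H_{4k})|\;\le\;\min\{m(s),16k^2\}\;\le\;4k\sqrt{m(s)}.
\]
The whole call therefore needs $O(qk\sqrt{m(s)+1})$ steps, with a constant that
does not depend on $c$.

By \eqref{eq:length} and $\mu(s)\le m(s)$, the graph keeps at least $m(s)/2$
edges throughout the round. The round has at least $k/q$ updates, so together
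they allow at least $\frac c2\,qk\sqrt{m(s)+1}$ steps. This is enough when $c$
is large.
\end{proof}

\begin{lemma}\label{lem:quality}
If a round is successful, then $M$ is a $(1+\epsilon)$-MCM after its last
update, and after every update of the next round except possibly the last.
\end{lemma}

\begin{proof}
Let the round begin at update $s$, have length $\ell$, and compute $R$. After
any update $j$ named in the statement, $M$ consists of the edges of $R$ that
have not been deleted since update $s$. The parameter $k'$ of the next round is
also computed from a subset of $R$, so that round's length $\ell'$ satisfies
$\ell'-1\le(k'-1)/q\le\mu(s)/q$. With \eqref{eq:length} this gives
\[
j-s\;\le\;(\ell-1)+(\ell'-1)\;\le\;2\mu(s)/q.
\]
Each update raises $\mu$ by at most $1$ and deletes at most one edge of $R$.
Hence $\mu(j)\le(1+2/q)\mu(s)$ and $|M|\ge(1-3/q)\mu(s)$. Since
$q-3\ge5/\epsilon$, we get
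\[
\mu(j)\;\le\;\Bigl(1+\frac5{q-3}\Bigr)|M|\;\le\;(1+\epsilon)|M|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The initialization is successful. Since $1+\epsilon\le2$,
Lemmas~\ref{lem:finish} and~\ref{lem:quality} show by induction that every round
is successful. By Lemma~\ref{lem:quality}, $M$ is then a $(1+\epsilon)$-MCM
after every update. The update time is
$O(q^2\sqrt{m+1})=O(\sqrt m\,\epsilon^{-2})$.
\end{proof}

\section{Conclusion}

The small subgraph needed for periodic rebuilding can be read directly from the
adjacency lists, once the edges are grouped by rank. The grouping does not
depend on $\epsilon$, $m$ or $\mu$, so nothing has to be repaired when $m$ or
$\mu$ drifts. Its constant update time relies on our freedom to number the edges
in any order. In a weighted graph one would want to number them by weight, and
then one update can change many ranks. It would be interesting to find an
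equally simple device for that case.

\end{document}
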